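\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\La}{\mathcal L}
\newcommand{\Lp}{\mathcal L^{\rm past}}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\X}{{\bigcirc}}
\newcommand{\U}{\mathbin{\sf U}}
\newcommand{\R}{\mathbin{\sf R}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\up}{{\uparrow}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\lst}{list}
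\DeclareMathOperator{\loss}{loss}

\begin{document}
\title{Kamp's Theorem for Intuitionistic Temporal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balbiani, Boudou, Di\'eguez and Fern\'andez-Duque asked whether intuitionistic linear temporal logic is as expressive as monadic first-order logic over persistent models. We show that it is not, and determine for every class of underlying posets how much of Kamp's theorem survives. `Next', `until' and `release' are expressively complete exactly when the posets are chains of bounded length, which includes temporal here-and-there. Some finite set of first-order definable connectives is expressively complete exactly when the posets have bounded size. In particular, no finite set suffices over all persistent models, or for G\"odel temporal logic. We also identify the first-order fragment that the temporal language does capture, and show that equivalence to a sentence of this fragment is undecidable.
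\end{abstract}

\section{Introduction}

Kamp's theorem is the standard justification for the connectives of linear temporal logic. Over the natural numbers, whatever can be said in monadic first-order logic of order can be said with `next' and `until' \cite{Kamp,GPSS}. Intuitionistic temporal logics, including the logic of here-and-there on which temporal answer set programming is based \cite{ASP}, have taken over these connectives without a corresponding justification.

Balbiani, Boudou, Di\'eguez and Fern\'andez-Duque \cite{BBDF} raised this issue for the logic ${\sf ITL^p}$ of persistent models, which can also be read as Kripke models for first-order intuitionistic logic. Their Question~3 asks whether the language with $\X$, $\Box$ and $\U$ has the full power of monadic first-order logic on these models. The closest earlier results are the following.
\begin{itemize}
\item It is shown in \cite{BBDF} that neither of `until' and `release' defines the other over persistent models. Thus the classical basis must at least be enlarged.
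\item Aguado et al.\ \cite{ASP} translate temporal here-and-there into monadic first-order here-and-there. We know of no earlier converse translation.
\item Kuperberg and Moreau \cite{KM} prove Kamp's theorem for negation-free formulas on finite words.
\item There are Kamp theorems for logics weighted in lattices \cite{DV} and in semirings \cite{Semi}. These concern weights assigned to ordinary words. In our setting the letters are themselves truth values, and implication compares them.
\end{itemize}

We answer the question negatively and place the answer in a complete classification. Let $\K$ be any class of rooted posets closed under taking cones, and consider the persistent models whose cones lie in $\K$. Theorems~\ref{thmKamp} and~\ref{thmBasis} show that there are exactly three possibilities.

\begin{center}\small
\begin{tabular}{lccc}
\toprule
Members of $\K$ & $\X,\U,\R$ are & Some finite set of & First-order\\
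 & complete & connectives is complete & validity\\
\midrule
chains of bounded length & yes & yes & decidable\\
bounded size, not all chains & no & yes & decidable\\
unbounded size & no & no & not c.e.\\
\bottomrule
\end{tabular}
\end{center}

In terms of the underlying propositional logic, Kamp's theorem holds precisely for the finite-valued G\"odel logics, and it can be repaired with finitely many connectives precisely for the tabular logics. Here-and-there falls in the first row. The logic ${\sf ITL^p}$ falls in the last, so its incompleteness is not due to a poor choice of connectives. One two-variable sentence, stating that no truth value of $p$ occurs exactly once, separates the first row from the other two, even if past tenses are allowed. Theorem~\ref{thmFragment} then describes what the temporal language does express over all persistent models.

Several of our tools have a history. Simulating classical negation by implying the second greatest truth value goes back to Jankov \cite{Jankov}, and coding a binary relation by monadic predicates to Kripke \cite{Kripke}. The link between finite bases and bounded numbers of variables is due to Gabbay \cite{Gabbay}; see \cite{HR} for a classical setting with no finite basis. Our variable lower bound rests on Rossman's theorem on cliques \cite{Rossman}, and Section~\ref{secFragment} adapts Rabinovich's proof of Kamp's theorem \cite{Rab}.

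\subsection*{Layout}
Section~\ref{secSyn} presents persistent models as words over Heyting algebras. Section~\ref{secComb} gives two reductions common to both completeness proofs. Section~\ref{secChains} treats finite chains, and Section~\ref{secUndef} shows that Kamp's theorem fails everywhere else. Sections~\ref{secBounded} and~\ref{secUnbounded} settle the existence of finite bases. Section~\ref{secFragment} identifies the first-order counterpart of the temporal language, and Section~\ref{secConc} lists some open problems.

\section{Syntax and semantics}\label{secSyn}

The language $\La$ is built from propositional variables and $\bot$ using $\wedge,\vee,\to,\X,\U,\R$. We use the usual abbreviations $\neg,\top,\lra$, and write $\Box\theta$ for $\bot\R\theta$. By \cite{BBDF}, $\La$ is equivalent to the language with $\X,\Box,\U$. The language $\Lp$ adds the past tenses ${\sf Y}$ (`previous'), ${\sf S}$ (`since') and ${\sf T}$ (`trigger').

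\emph{First-order formulas} are built from $\bot$, $x<y$, $x=y$ and $P(x)$ using $\wedge,\vee,\to,\forall,\exists$. There is one predicate $P$ for each propositional variable $p$.

\subsection{Persistent models and words}

The \emph{cone} of a point $w$ of a poset is $\up w=\{v\mid w\peq v\}$. A \emph{persistent model} $\mathcal M=(W,{\peq},S,V)$ consists of a poset, a monotone valuation $V$, and a function $S$ which maps each cone $\up w$ onto $\up S(w)$. Implication at $w$ quantifies over $\up w$, and the future tenses are read classically along $w,S(w),S^2(w),\ldots$

Such a model is also a first-order Kripke model with worlds $W$ and constant domain $\N$. The symbols $<$ and $=$ have their standard meaning at all worlds, and $w$ forces $P(i)$ iff $p\in V(S^i(w))$.

We will use an algebraic form of this semantics. For a rooted poset $F$, let $\Up(F)$ be the Heyting algebra of its upsets, with $0=\varnothing$ and $1=F$. Throughout, $\Pi$ is a finite non-empty set of variables containing those under discussion. A \emph{word over} $H=\Up(F)$ is a sequence $\alpha=\alpha_0\alpha_1\ldots$ of elements of $H^\Pi$. We write $\alpha(p)$ for the sequence $(\alpha_i(p))_{i\in\N}$, $\alpha_{\geq i}$ for the suffix starting at $i$, and $\gen\alpha$ for the subalgebra generated by all the $\alpha_i(p)$. When we define a word, unmentioned variables have value $0$.

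A first-order formula with parameters has a value $\val\varphi_\alpha\in H$. The value of $P(i)$ is $\alpha_i(p)$, order atoms have value $0$ or $1$, the connectives are the Heyting operations, and $\forall,\exists$ are intersection and union. A temporal formula has a value at each time, given by its standard translation. Thus $\val{\X\theta}_\alpha(i)=\val\theta_\alpha(i+1)$ and
\[
\val{\theta\U\eta}_\alpha(i)=\bigcup_{j\geq i}\Big(\val\eta_\alpha(j)\cap\bigcap_{i\leq k<j}\val\theta_\alpha(k)\Big).
\]
The clause for $\R$ exchanges unions and intersections. The past tenses are the mirror images of the future ones, with $\val{{\sf Y}\theta}_\alpha(0)=0$.

A formula is \emph{true} if its value is $1$. We write $\alpha\models\varphi$ if $\varphi$ is true, at time $0$ in the temporal case. Being true means containing the root. Hence \emph{$\wedge,\vee$, the quantifiers and the tenses behave classically with respect to truth, and $\varphi\lra\psi$ is true iff $\varphi$ and $\psi$ have the same value.}

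\begin{proposition}\label{propWords}
Let $w$ be a world of a persistent model $\mathcal M$, and define a word over $\Up(\up w)$ by $\alpha_i(p)=\{v\seq w\mid p\in V(S^i(v))\}$. Then $\alpha$ and $w$ satisfy the same first-order sentences and the same $\La$-formulas. Every word over $\Up(F)$ arises in this way from a persistent model whose cones are isomorphic to cones of $F$.
\end{proposition}

\begin{proof}
For first-order sentences this restates the definitions. For $\theta\in\La$, induction gives $\val\theta_\alpha(i)=\{v\seq w\mid\mathcal M,S^i(v)\models\theta\}$; the case of implication uses that $S^i$ maps $\up v$ onto $\up S^i(v)$. For the last claim take $F\times\N$, ordered within each copy of $F$, with $S(v,i)=(v,i+1)$.
\end{proof}

For $w\in F$, the \emph{restriction} $\alpha\res w$ is the word over $\Up(\up w)$ obtained by intersecting all values with $\up w$. If $\alpha$ is a word over a finite algebra $H$ and $h\colon H\to H'$ is an embedding, we call $h\alpha$ a \emph{copy} of $\alpha$.

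\begin{lemma}\label{lemBasic}
Let $\alpha$ be a word over $H=\Up(F)$, let $w\in F$, and let $\varphi$ be a first-order or temporal formula.
\begin{enumerate}
\item $\alpha\res w\models\varphi$ iff $w\in\val\varphi_\alpha$.
\item If $H$ is finite, then $\val\varphi_\alpha\in\gen\alpha$, and $\val\varphi_{h\alpha}=h\val\varphi_\alpha$ for every embedding $h$.
\item If $H$ is finite, then `$w\in\val{\varphi(\bar x)}_\alpha$' is expressed by a classical first-order formula over the alphabet $H^\Pi$. This formula is computable and has at most the quantifier rank of $\varphi$ (or of its standard translation).
\end{enumerate}
\end{lemma}

\begin{proof}
Each item is an induction on $\varphi$. In the second, all unions and intersections involve finitely many distinct sets. In the third, an implication at $w$ becomes a finite conjunction, over $v\seq w$, of classical implications.
\end{proof}

\subsection{Classes of posets and connectives}

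From now on $\K$ is a non-empty class of rooted posets closed under cones and isomorphism. It is \emph{bounded} if the sizes of its members have a finite bound, which is equivalent to its intermediate logic being tabular \cite{CZ}. Two formulas are \emph{equivalent over $\K$} if they are satisfied by the same words over $\Up(F)$ for all $F\in\K$. By Proposition~\ref{propWords}, this amounts to agreement on all persistent models with cones in $\K$. The class of all rooted posets gives ${\sf ITL^p}$, and the chains with at most two points give temporal here-and-there.

A \emph{connective} is a first-order formula $\gamma(x)$ with one free variable. It is applied to temporal formulas by substituting them for its predicates. It is a \emph{future} connective if all its quantifiers have the form $\exists y{\geq}z$ or $\forall y{\geq}z$, where $z$ is $x$ or is quantified further out. For a set $\B$ of connectives, $\La(\B)$ is the language generated by $\B$ and $\bot,\wedge,\vee,\to$. If only future connectives occur in $\theta$, then $\val\theta_\alpha(i)=\val\theta_{\alpha_{\geq i}}(0)$.

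\begin{definition}
A temporal language is \emph{expressively complete over $\K$} if every first-order sentence is equivalent over $\K$ to one of its formulas.
\end{definition}

A \emph{p-morphism} is a map $f$ between posets with $f(\up w)=\up f(w)$ for all $w$. If $f\colon F\to G$ is a surjective p-morphism, we call $G$ an \emph{image} of $F$; then $f^{-1}$ embeds $\Up(G)$ into $\Up(F)$. Conversely, if $F$ is finite, every subalgebra of $\Up(F)$ arises in this way \cite{CZ}. By Lemma~\ref{lemBasic}, formulas equivalent over $\K$ remain equivalent over the finite images of members of $\K$.

\begin{lemma}\label{lemImages}
A rooted poset $F$ with at least $n\geq1$ points has an image with exactly $n$ points.
\end{lemma}

\begin{proof}
Suppose that $F$ contains a chain $w_1\succ\dots\succ w_n$. Send $v$ to $w_i$ for the largest $i$ with $v\peq w_i$, and to $w_1$ if there is no such $i$. This is a p-morphism onto the chain.

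Otherwise $F$ has finite height. Give distinct colours to $n$ points and one further colour to the rest. Define by recursion
\[t(v)=\big(\text{colour of }v,\ \{t(u)\mid u\succ v\}\big).\]
Then $t$ takes finitely many values, and at least $n$. Put $t(v)\prec t(u)$ if $t(u)$ belongs to the second component of $t(v)$. This is a strict partial order for which $t$ is a p-morphism.

Finally, a finite rooted poset with more than one point has an image with one point fewer. Identify two maximal points if there are two, and otherwise identify the greatest point with a point maximal among the rest.
\end{proof}

\subsection{Classical facts}

Let $\Sigma$ be a finite alphabet. A subset of $\Sigma^\omega$ is \emph{star-free} if it is definable in classical first-order logic. For $L,L'\subseteq\Sigma^\omega$ put $\X L=\{\alpha\mid\alpha_{\geq1}\in L\}$, and define $L\U L'$ analogously. We use the following standard results.
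\begin{itemize}
\item The star-free sets are generated from the \emph{letter tests} $\{\alpha\mid\alpha_0=a\}$ by Boolean operations, $\X$ and $\U$ \cite{GPSS}. With past tenses added, every classical formula $\varphi(x)$ has a temporal equivalent at all times \cite{Kamp,Rab}.
\item Let $\equiv_\rho$ denote agreement on classical formulas of quantifier rank at most $\rho$. On words with a fixed number of marked positions it has finite index. It is preserved by concatenation, and $u^n\equiv_\rho u^m$ whenever $n,m\geq2^\rho$ \cite{Ros}.
\end{itemize}

\section{Combinatorics of words over finite algebras}\label{secComb}

Fix $N\geq1$. In this section $\A$ consists either of all algebras $\Up(F)$ with $F$ rooted and $|F|\leq N$, or of those for which $F$ is moreover a chain. Words are taken over members of $\A$. Every word is a copy of a word $\alpha$ over some $H\in\A$ with $\gen\alpha=H$.

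\begin{definition}
A class $\Pc$ of words is \emph{admissible} if it is closed under restrictions, contains a copy of $\alpha$ iff it contains $\alpha$, and is star-free over each $H\in\A$.
\end{definition}

By Lemma~\ref{lemBasic}, every first-order sentence defines an admissible class. Our two completeness proofs will define all admissible classes by temporal formulas. The first step is to show that this can be done piecewise.

\begin{definition}
A set $C$ of words over one algebra is a \emph{cell}, \emph{isolated} by formulas $\iota_C$ and $\delta_C$, if the copies of members of $C$ are exactly the words $\beta$ with $\beta\models\iota_C$ and $\beta\not\models\delta_C$.
\end{definition}

We say that a formula $\theta$ \emph{agrees with $L$ on $C$} if $\alpha\models\theta\Leftrightarrow\alpha\in L$ for all $\alpha\in C$.

\begin{lemma}\label{lemGlue}
Let $\Pc$ be admissible. Suppose that every word is a copy of a member of one of finitely many cells $C$, and that $\theta_C$ agrees with $\Pc$ on $C$. Then $\Pc$ is defined by
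\[\bigwedge_C\big(\iota_C\to\delta_C\vee\theta_C\big).\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemBasic}, $\beta$ satisfies the conjunct for $C$ iff every restriction of $\beta$ which is a copy of a member of $C$ satisfies $\theta_C$, that is, belongs to $\Pc$. So $\beta$ satisfies the conjunction iff all its restrictions belong to $\Pc$. This holds iff $\beta\in\Pc$.
\end{proof}

The second step deals with the fact that future formulas have no access to truth values which have ceased to occur. A \emph{gauge} is a map $g$ from $\Sigma^\omega$ to a finite poset such that $g(\alpha_{\geq1})\leq g(\alpha)$. Define the \emph{guarded until} by
\[
L\U_gL'=\{\alpha\mid\text{for some }j,\ g(\alpha_{\geq j})=g(\alpha),\ \alpha_{\geq j}\in L',\text{ and }\alpha_{\geq i}\in L\text{ for all }i<j\}.
\]

\begin{lemma}\label{lemGauge}
Let $g$ be a gauge. Suppose that a family $\D$ of subsets of $\Sigma^\omega$ contains the letter tests and the fibres of $g$, and is closed under Boolean operations, $\X$ and $\U_g$. Then $\D$ contains all star-free sets.
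\end{lemma}

\begin{proof}
It suffices to prove closure under $\U$. Let $L,L'\in\D$ and $E_s=g^{-1}(s)\cap(L\U L')$. Then
\[
E_s=g^{-1}(s)\cap\Big(L\U_g\big(L'\cup(L\cap\X\textstyle\bigcup_{s'<s}E_{s'})\big)\Big).
\]
Indeed, if the gauge drops before $L'$ is reached, the last position with gauge $s$ witnesses the right-hand side. The remaining verifications are immediate. By induction on $s$, each $E_s$ is in $\D$, and hence so is their union.
\end{proof}

\section{Expressive completeness over finite chains}\label{secChains}

In this section all algebras are finite chains, so $\gen\alpha$ consists of $0$, $1$ and the values occurring in $\alpha$. The language has no constants for intermediate truth values. We show that it can nevertheless enumerate those still to occur. Define
\[
c_0=\bot,\qquad c_{l+1}=\Box\bigwedge_{\psi\in\Psi_l}\big(\psi\vee(\psi\to c_l)\big),\qquad\text{where }\Psi_l=\Pi\cup\{\X c_1,\ldots,\X c_l\}.
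\]
Given $\alpha$, let $0=a_0(i)<a_1(i)<\cdots$ enumerate $\gen{\alpha_{\geq i}}$, and put $a_l(i)=1$ once the enumeration is exhausted.

\begin{lemma}\label{lemNames}
$\val{c_l}_\alpha(i)=a_l(i)$ for all $l$ and $i$.
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being clear. In a chain, $u\vee(u\to v)$ equals $u$ if $u>v$, and $1$ otherwise. Call $u$ a \emph{candidate} if $u=\val\psi_\alpha(j)>a_l(j)$ for some $j\geq i$ and $\psi\in\Psi_l$. Then $\val{c_{l+1}}_\alpha(i)$ is the least candidate, or $1$ if there is none.

For $j\geq i$ we have $\gen{\alpha_{\geq j}}\subseteq\gen{\alpha_{\geq i}}$, and hence $a_l(j)\geq a_l(i)$. So every candidate lies in $\gen{\alpha_{\geq i}}$ and exceeds $a_l(i)$. It is therefore at least $a:=a_{l+1}(i)$.

It remains to show that $a$ is a candidate if $a<1$. In this case $a>a_l(i)$, and $a=\alpha_j(p)$ for some $p$ and $j\geq i$. If $a>a_l(j)$ we are done. Otherwise there is $k\in[i,j)$ with $a_l(k)<a\leq a_l(k+1)$. Since $0\neq a\in\gen{\alpha_{\geq k+1}}$, we have $a=a_{l'}(k+1)$ for some $l'\in[1,l]$. Thus $\X c_{l'}$ has value $a$ at time $k$, and $a$ is a candidate.
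\end{proof}

\begin{lemma}\label{lemChainLocal}
Let $H$ be a finite chain and $L$ a star-free set of words over $H$. For every subalgebra $A$ of $H$, some $\theta_{L,A}\in\La$ agrees with $L$ on the words $\alpha$ with $\gen\alpha=A$.
\end{lemma}

\begin{proof}
Let $\D$ be the family of sets $L$ for which such formulas exist. We apply Lemma~\ref{lemGauge} with $g(\alpha)=\gen\alpha$, ordered by inclusion. Clearly $\D$ contains the fibres of $g$ and is closed under intersection. Fix $A=\{a_0<\dots<a_m\}$, put $d=c_{m-1}$, and let $\gen\alpha=A$.

\smallskip\noindent{\sc Letters.} We have $\alpha_0(p)=a_l$ iff $\alpha\models p\lra c_l$. Values outside $A$ do not occur.

\smallskip\noindent{\sc Complement.} Every formula $\theta$ takes its value in $A$, and $d$ has the greatest value of $A$ below $1$. Hence $\alpha\models\theta\to d$ iff $\alpha\not\models\theta$.

\smallskip\noindent{\sc Next.} For a subalgebra $B=\{a_{l_0}<\dots<a_{l_k}\}$ of $A$, let $\eta_B=\bigwedge_{j\leq k}(\X c_j\lra c_{l_j})$. By Lemma~\ref{lemNames}, $\alpha\models\eta_B$ iff $\gen{\alpha_{\geq1}}=B$. So for $\X L$ we may take $\bigvee_B(\eta_B\wedge\X\theta_{L,B})$.

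\smallskip\noindent{\sc Guarded until.} Let $\theta=\theta_{L,A}$ and $\theta'=\theta_{L',A}$. For $L\U_gL'$ take
\[(\theta\U\theta')\wedge\big(\Box(\theta'\to d)\to d\big).\]
To see that this works, let $J$ be the initial segment of times $j$ with $\gen{\alpha_{\geq j}}=A$. Outside $J$ the formula $d$ is true, and hence so is $\theta'\to d$. At $j\in J$, the formula $\theta'\to d$ is true iff $\alpha_{\geq j}\notin L'$. So the second conjunct says that $\alpha_{\geq j}\in L'$ for some $j\in J$. If this holds, the first time at which $\theta'$ is true belongs to $J$. The first conjunct then says that all earlier suffixes belong to $L$.
\end{proof}

\begin{theorem}\label{thmChains}
Over the chains with at most $N$ points, the classes of words definable in $\La$, the first-order definable classes and the admissible classes coincide.
\end{theorem}

\begin{proof}
We need only define an admissible class $\Pc$ in $\La$. For $1\leq m\leq N$, fix a chain algebra $H_m$ with $m+1$ elements, and let $C_m$ be the set of words over $H_m$ which generate it. By Lemma~\ref{lemNames}, $\beta\models c_l$ iff $|\gen\beta|\leq l+1$. So $C_m$ is a cell, isolated by $c_m$ and $c_{m-1}$. Lemma~\ref{lemChainLocal} gives a formula agreeing with $\Pc$ on $C_m$, and Lemma~\ref{lemGlue} applies.
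\end{proof}

A here-and-there trace is a pair $(\mathbf H,\mathbf T)$ of classical words with $\mathbf H\subseteq\mathbf T$ pointwise, that is, a word over the three-element chain. The case $N=2$ gives the converse of the translation in \cite{ASP} for infinite traces.

\begin{corollary}
Temporal here-and-there is expressively complete. It defines exactly the star-free sets of traces which contain $(\mathbf T,\mathbf T)$ whenever they contain $(\mathbf H,\mathbf T)$.
\end{corollary}

The version of Kamp's theorem with past tenses also holds.

\begin{proposition}
Over the chains with at most $N$ points, every first-order formula $\varphi(x)$ is equivalent at all times to an $\Lp$-formula.
\end{proposition}

\begin{proof}
The formula $\hat c_l=\top\mathbin{\sf S}(\neg{\sf Y}\top\wedge c_l)$ has value $a_l(0)$ at every time. Hence on $C_m$, at every time, the formulas $p\lra\hat c_l$ test letters and $\theta\to\hat c_{m-1}$ is the classical negation of $\theta$. By Lemma~\ref{lemBasic} and the classical theorem, there is $\theta_m\in\Lp$ which, on $C_m$, is true at $i$ iff $\varphi(i)$ is. The argument of Lemma~\ref{lemGlue}, applied at time $i$, shows that $\bigwedge_m(\hat c_m\to\hat c_{m-1}\vee\theta_m)$ is as required.
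\end{proof}

\section{Undefinability of repetition}\label{secUndef}

Consider the sentence
\[{\rm Rep}=\forall x\,\exists y\,\big(x\neq y\wedge(P(x)\lra P(y))\big).\]
It is true iff every value taken by $p$ is taken at least twice. In this section we identify a word with its sequence of values for $p$.

\begin{lemma}\label{lemSplice}
Let $\theta\in\Lp$, and let $\alpha,\beta$ be words over the same algebra. Suppose that each subformula of $\theta$ has the same value at time $k$ in $\alpha$ and in $\beta$. If $\alpha\models\theta$, then $\gamma=\alpha_0\ldots\alpha_k\beta_{k+1}\beta_{k+2}\ldots$ satisfies $\theta$.
\end{lemma}

\begin{proof}
We show by induction that each subformula $\psi$ has in $\gamma$ its $\alpha$-values at times $\leq k$ and its $\beta$-values at times $\geq k$. The propositional cases are immediate.

Let $\psi=\eta\U\eta'$. Its values at times $\geq k$ depend only on those of $\eta,\eta'$ at times $\geq k$, so they are as in $\beta$. By hypothesis, its value at $k$ is then also as in $\alpha$. The claim for earlier times follows by descending induction from $\psi\equiv\eta'\vee(\eta\wedge\X\psi)$. The cases of $\R$ and $\X$ are handled in the same way, and the past tenses symmetrically.
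\end{proof}

\begin{lemma}\label{lemRepLarge}
If $\K$ is unbounded, no $\Lp$-formula is equivalent to ${\rm Rep}$ over $\K$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is such a formula, with $s$ subformulas. By Lemma~\ref{lemImages}, the equivalence holds over some finite algebra $H$ whose size $m$ satisfies $2^{m-1}>m^s$. For $X\subseteq H\setminus\{0\}$, let $u_X$ be a string of length $m-1$ which lists $X$ and is padded with zeros. Each word $u_X\,0\,u_X\,0^\omega$ satisfies ${\rm Rep}$. By counting, there are $X\neq Y$ whose words give the same values to all subformulas at time $m-1$. By Lemma~\ref{lemSplice}, $u_X\,0\,u_Y\,0^\omega$ satisfies $\theta$. But it does not satisfy ${\rm Rep}$.
\end{proof}

The \emph{fork} consists of a root below two incomparable points $\ell,\ell'$. The \emph{diamond} is the fork with a greatest point added.

\begin{lemma}\label{lemRepFork}
No $\Lp$-formula is equivalent to ${\rm Rep}$ over the fork, and none is over the diamond.
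\end{lemma}

\begin{proof}
Put $a=\up\ell$, $b=\up\ell'$, $o=a\cap b$ and $t=a\cup b$. Let $\sigma$ be the automorphism exchanging $\ell$ and $\ell'$. Suppose that $\theta$ is equivalent to ${\rm Rep}$. Let $\rho$ bound the quantifier ranks of the standard translations of its subformulas, and let $n=2^\rho$. Consider
\[\alpha=(t\,o^n)^n\,a\,o^n\ \underline o\ o^n\,a\,(o^n\,t)^\omega,\]
and let $k$ be the underlined position. Clearly $\alpha\models{\rm Rep}$. The classical words recording whether $p$ holds at $\ell$ and at $\ell'$ are, respectively,
\[
(10^n)^{n+1}\ \underline0\ (0^n1)^\omega\qquad\text{and}\qquad(10^n)^n\,0^{n+1}\ \underline0\ 0^{n+1}\,(0^n1)^\omega.
\]
These marked words are $\equiv_\rho$-equivalent, because $(10^n)^{n+1}\equiv_\rho(10^n)^n$ and $0^n\equiv_\rho0^{2n+1}$.

The cones of $\ell$ and $\ell'$ are isomorphic, and in the diamond $p$ holds at the greatest point at all times. So by Lemma~\ref{lemBasic}, the value of each subformula at time $k$ contains both or neither of $\ell,\ell'$. It is therefore fixed by $\sigma$.

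Thus Lemma~\ref{lemSplice} applies to $\alpha$ and $\sigma\alpha$, and shows that
\[(t\,o^n)^n\,a\,o^{2n+1}\,b\,(o^n\,t)^\omega\]
satisfies $\theta$. In this word $a$ occurs exactly once, a contradiction.
\end{proof}

\begin{theorem}\label{thmKamp}
The following are equivalent:
\begin{enumerate}
\item $\La$ is expressively complete over $\K$;
\item ${\rm Rep}$ is equivalent over $\K$ to an $\Lp$-formula;
\item $\K$ consists of chains of bounded length.
\end{enumerate}
In particular, $\La$ is not expressively complete over persistent models.
\end{theorem}

\begin{proof}
Theorem~\ref{thmChains} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. Assume (2). By Lemma~\ref{lemRepLarge}, $\K$ is bounded. Suppose that some member is not a chain, and choose such a member $F$ of least size. Then the cone of every non-root point is a chain.

If $F$ has several maximal points, fix one of them. Send the non-root points below or equal to it to $\ell$, the other non-root points to $\ell'$, and the root to the root. This is a p-morphism onto the fork.

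If $F$ has a greatest point, choose incomparable $u,u'\in F$. No non-root point lies below both. Send the non-root points $v\peq u$ to $\ell$, the non-root points $v\peq u'$ to $\ell'$, the root to the root, and everything else to the top. This is a p-morphism onto the diamond. Both cases contradict Lemma~\ref{lemRepFork}.
\end{proof}

The words in Lemma~\ref{lemRepFork} are ultimately periodic. So the failure already occurs on finite persistent models whose cones have at most three points.

\section{A finite basis for bounded classes}\label{secBounded}

Fix $N$, let $\A$ consist of the algebras of all rooted posets with at most $N$ points, and choose one representative of each isomorphism type. Put $r=2^N$, so that all these algebras have at most $r$ elements.

Lemma~\ref{lemRepFork} exploits a symmetry between truth values. We will break such symmetries by naming values in order of first occurrence. The main difficulty is that the connectives must be independent of $\Pi$, so each of them can inspect only boundedly many variables.

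\subsection{Keys}

For $u\in H^\omega$, let $\lst(u)$ be the list of distinct entries of $u$ in order of first occurrence. An \emph{$H$-table} is a tuple $\mu=(\mu_1,\ldots,\mu_r)$ of non-empty repetition-free lists $\mu_j=(\mu_{j,1},\ldots,\mu_{j,m_j})$ of elements of $H$. Let $\gen\mu$ be the subalgebra generated by its entries.

\begin{definition}
Let $\bar p\in\Pi^r$, with repetitions allowed. A word $\alpha$ over $H$ has \emph{key} $(\bar p,\mu)$ if $\lst(\alpha(p_j))=\mu_j$ for all $j$ and $\gen\mu=\gen\alpha$.
\end{definition}

Every word has a key, since $|H|\leq r$.

Fix $\mu$, and take individual variables $\bar y=(y_{j,l})$ matching its entries. For each $a\in\gen\mu$ choose a Heyting term expressing $a$ from these entries. Let $T_a(\bar y)$ be the result of substituting $P_j(y_{j,l})$ for $\mu_{j,l}$ in this term. Let ${\rm Name}_\mu(x,\bar y)$ be the conjunction of
\begin{gather}
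x\leq y_{j,1}<\dots<y_{j,m_j}\ \wedge\ \forall z{\geq}x\bigvee_l\big(y_{j,l}\leq z\wedge(P_j(z)\lra P_j(y_{j,l}))\big),\label{eqFirst}\\
T_0\lra\bot,\qquad T_{a*b}\lra(T_a*T_b),\qquad T_{\mu_{j,l}}\lra P_j(y_{j,l}),\label{eqHom}
\end{gather}
for all $j,l$, all $a,b\in\gen\mu$ and all $*\in\{\wedge,\vee,\to\}$.

Let $x=0$. If \eqref{eqFirst} is true, then the first occurrence of each value of $p_j$ is among the $y_{j,l}$. So $p_j$ takes at most $m_j$ values. If it takes exactly $m_j$, then \eqref{eqFirst} is true precisely for the tuple of first occurrences. The formulas \eqref{eqHom} say that $a\mapsto\val{T_a(\bar y)}$ is a homomorphism sending $\mu_{j,l}$ to the value of $P_j(y_{j,l})$.

Now let $\chi$ be a classical sentence about sequences $u_1,\ldots,u_k\in H^\omega$, with atoms $u_i(z)=a$ besides the order atoms. As $H$ is finite, we may write $\chi$ without negations. Form $\chi^*$ by restricting all quantifiers to points $\geq x$, and replacing $u_i(z)=a$ by $Q_i(z)\lra T_a(\bar y)$ if $a\in\gen\mu$ and by $\bot$ otherwise. We define three kinds of future connectives:
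\begin{align*}
{\rm Test}_{\mu,\chi}(\bar P;Q_1,\ldots,Q_k)&=\exists\bar y{\geq}x\,({\rm Name}_\mu\wedge\chi^*),\\
{\rm Cover}_\mu(\bar P;Q)&=\exists\bar y{\geq}x\,\big({\rm Name}_\mu\wedge\forall z{\geq}x\textstyle\bigvee_a(Q(z)\lra T_a)\big),\\
{\rm Merge}_\mu(\bar P)&=\exists\bar y{\geq}x\,\big({\rm Name}_\mu\wedge\textstyle\bigvee_{a\neq b}(T_a\lra T_b)\big).
\end{align*}

\begin{lemma}\label{lemTest}
Let $\alpha$ have key $(\bar p,\mu)$, and let $\theta_1,\ldots,\theta_k$ be temporal formulas with variables in $\Pi$. Then $\alpha\models{\rm Test}_{\mu,\chi}(\bar p;\bar\theta)$ iff the sequences $\val{\theta_1}_\alpha,\ldots,\val{\theta_k}_\alpha$ satisfy $\chi$.
\end{lemma}

\begin{proof}
The only $\bar y$ making ${\rm Name}_\mu$ true is the tuple of first occurrences, and for it $T_a$ has value $a$. All values of the $\theta_i$ lie in $\gen\alpha=\gen\mu$. Hence each atom of $\chi$ holds iff its replacement is true. The remaining operations in $\chi^*$ behave classically.
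\end{proof}

\begin{lemma}\label{lemKeyCell}
If $\gen\mu=H$, then the words over $H$ with key $(\bar p,\mu)$ form a cell, isolated by $\iota=\bigwedge_{q\in\Pi}{\rm Cover}_\mu(\bar p;q)$ and $\delta={\rm Merge}_\mu(\bar p)$.
\end{lemma}

\begin{proof}
As in the previous proof, these words satisfy $\iota$ and not $\delta$, and hence so do their copies.

Conversely, let $\beta\models\iota$ and $\beta\not\models\delta$. Some $\bar y$ makes ${\rm Name}_\mu$ true. Any such $\bar y$ yields a homomorphism $h$ on $H$, which is injective because $\delta$ fails. So $p_j$ takes exactly $m_j$ values in $\beta$, and $\bar y$ is the tuple of first occurrences. Thus $\bar y$ and $h$ are unique, and $\lst(\beta(p_j))=h(\mu_j)$. Now $\iota$ says that all values of $\beta$ lie in the range of $h$. So $\beta$ is a copy of $h^{-1}\beta$, which has key $(\bar p,\mu)$.
\end{proof}

\subsection{The basis}

For $u\in H^\omega$, let $\loss(u)$ be the least $j$ such that some entry of $u$ does not occur in $u_{\geq j}$, or $\infty$ if there is no such $j$. The following conditions on sequences in $H^\omega$ are classically first-order definable.
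\begin{enumerate}
\item[(C1)] For each list $\lambda$, the conditions $\lst(u)=\lambda$ and $\lst(u_{\geq1})=\lambda$.
\item[(C2)] $\loss(u)\leq\loss(v)$.
\item[(C3)] For sequences $u,v_1,\ldots,v_r$, and $f_\nu,f'_\nu$ indexed by the $H$-tables $\nu$: there is $j<\loss(u)$ such that $f'_{\nu(j)}(j)=1$ and $f_{\nu(i)}(i)=1$ for all $i<j$. Here $\nu(i)$ is the table $\big(\lst((v_1)_{\geq i}),\ldots,\lst((v_r)_{\geq i})\big)$.
\end{enumerate}
Let $\B_N$ consist of $\X$ and the connectives ${\rm Cover}_\mu$, ${\rm Merge}_\mu$ and ${\rm Test}_{\mu,\chi}$. Here $H$ ranges over the chosen representatives, $\mu$ over the $H$-tables, and $\chi$ over (C1)--(C3). This is a finite set of future connectives which depends only on $N$.

\begin{lemma}\label{lemKeyLocal}
Let $L$ be a star-free set of words over a representative $H$. For each $(\bar p,\mu)$, some $\theta[L,\bar p,\mu]\in\La(\B_N)$ agrees with $L$ on the words with that key.
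\end{lemma}

\begin{proof}
Let $\D$ be the family of sets $L$ for which such formulas exist. We apply Lemma~\ref{lemGauge} with the gauge $g(\alpha)=\{(q,\alpha_i(q))\mid q\in\Pi,\ i\in\N\}$, ordered by inclusion.

\smallskip\noindent{\sc Booleans and letters.} Closure under union and intersection is clear. A formula $\theta$ is not true at time $0$ iff $\lst(\val\theta_\alpha)$ does not begin with $1$. So Lemma~\ref{lemTest} and (C1) give closure under complement. They also show that $\D$ contains every set determined by the lists of the variables in $\alpha$ and in $\alpha_{\geq1}$. This includes the letter tests, the fibres of $g$, and the sets
\[M_{\bar q,\nu}=\{\alpha\mid\alpha_{\geq1}\text{ has key }(\bar q,\nu)\}.\]

\smallskip\noindent{\sc Next.} Since every word has a key, we may take
\[\theta[\X L,\bar p,\mu]=\bigvee_{\bar q,\nu}\big(\theta[M_{\bar q,\nu},\bar p,\mu]\wedge\X\theta[L,\bar q,\nu]\big).\]

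\smallskip\noindent{\sc Guarded until.} For a value $s$ of $g$ and $q\in\Pi$, put
\[E_{s,q}=\{\alpha\mid g(\alpha)=s\text{ and }\loss(\alpha(q))\leq\loss(\alpha(q'))\text{ for all }q'\in\Pi\}.\]
These finitely many sets cover all words, and they belong to $\D$ by (C2). So it suffices to show that $E_{s,q}\cap(L\U_gL')\in\D$ whenever $L,L'\in\D$.

Choose $\bar q\in\Pi^r$ such that every value occurring in $s$ is paired in $s$ with some $q_j$. This is possible since $|H|\leq r$. Let $\alpha\in E_{s,q}$. Then $g(\alpha_{\geq i})=s$ iff $i<\loss(\alpha(q))$. For every such $i$, the suffix $\alpha_{\geq i}$ has key $(\bar q,\nu(i))$, where $\nu(i)$ is the table of lists of $\bar q$ in $\alpha_{\geq i}$. Consequently $\alpha\in L\U_gL'$ iff (C3) holds with
\[u=\alpha(q),\qquad v_j=\alpha(q_j),\qquad f_\nu=\val{\theta[L,\bar q,\nu]}_\alpha,\qquad f'_\nu=\val{\theta[L',\bar q,\nu]}_\alpha.\]
By Lemma~\ref{lemTest}, this condition is expressed by a formula of $\La(\B_N)$ on the words with any given key $(\bar p,\mu)$. We take its conjunction with $\theta[E_{s,q},\bar p,\mu]$.
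\end{proof}

\begin{theorem}\label{thmBounded}
Over the rooted posets with at most $N$ points, the classes of words definable in $\La(\B_N)$, the first-order definable classes and the admissible classes coincide.
\end{theorem}

\begin{proof}
Every word is a copy of a word which generates one of the representatives, and hence of a member of one of the finitely many cells of Lemma~\ref{lemKeyCell}. Apply Lemmas~\ref{lemKeyLocal} and~\ref{lemGlue}.
\end{proof}

\section{Unbounded classes}\label{secUnbounded}

Let $\K$ be unbounded. For each $n$, use Lemma~\ref{lemImages} to fix an $n$-point image $G_n$ of a member of $\K$, and let $U_0,\ldots,U_{n-1}$ be its cones. These are distinct truth values, which we use as names for vertices.

Given a directed graph $\Gamma$ on $\{0,\ldots,n-1\}$, define a word $\alpha_\Gamma$ over $\Up(G_n)$ as follows. At time $u+nv$, where $u,v<n$, the variable $p$ has value $U_u$ and $q$ has value $U_v$. At that time $e$ has value $1$ if $(u,v)$ is an edge. The variable $d$ has value $1$ at times below $n$. All other values of $p,q,e,d$ are $0$. Put
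\begin{align*}
{\rm Edge}(x,y)&=\exists z\,\big(E(z)\wedge(P(z)\lra P(x))\wedge(Q(z)\lra P(y))\big),\\
{\rm Clique}_m&=\exists x_1\ldots x_m\,\Big(x_1<\dots<x_m\wedge D(x_m)\wedge\bigwedge_{i<j}{\rm Edge}(x_i,x_j)\Big).
\end{align*}
For $u,v<n$, the formula ${\rm Edge}(u,v)$ is true iff $(u,v)$ is an edge. So for undirected $\Gamma$ we have $\alpha_\Gamma\models{\rm Clique}_m$ iff $\Gamma$ has an $m$-clique.

Rossman \cite{Rossman} proved that, for fixed $m$, constant-depth circuits of unbounded fan-in need size $\omega(n^{m/4})$ to detect $m$-cliques in $n$-vertex graphs. We only use that the exponent tends to infinity with $m$.

\begin{lemma}\label{lemCircuit}
Let $\psi$ be a sentence with at most $k$ distinct individual variables. For each $n$, give the propositional variables other than $p,q,e,d$ values which are independent of $\Gamma$ and constant from time $n^2$ on. Then `$\alpha_\Gamma\models\psi$' is computed from the edges of $\Gamma$ by circuits of constant depth with $O(n^{2k+1})$ gates.
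\end{lemma}

\begin{proof}
Let $\rho$ be the quantifier rank of $\psi$. Call two assignments to the $k$ variables \emph{similar} if they agree on every variable which either of them sends below $n^2$, and their remaining values mark $\equiv_\rho$-equivalent tuples in the order $[n^2,\infty)$. There are $O(n^{2k})$ similarity classes. The word $\alpha_\Gamma$ is constant from $n^2$ on, and $\equiv_\rho$ is preserved by concatenation. So by Lemma~\ref{lemBasic}, similar assignments give the same value to each subformula of $\psi$, whatever $\Gamma$ is.

Take a gate for each subformula $\eta$, point $w\in G_n$ and similarity class, computing whether $w\in\val\eta$. Atoms give constants or input bits, and $\wedge,\vee$ are immediate. For a quantifier on $x$, choose a representative assignment $s$. Take the conjunction or disjunction of the gates for the classes of the assignments $s[x\mapsto i]$, $i\in\N$. For $\eta\to\eta'$, take the conjunction over $v\seq w$ of auxiliary gates computing `$v\notin\val\eta$ or $v\in\val{\eta'}$'.

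This uses $O(1)$ gates for each subformula, point and class. The depth depends only on $\psi$.
\end{proof}

We can also use the coding for finite satisfiability. Let $\xi$ be a classical sentence in negation normal form, with equality and one binary relation $R$. Let ${\rm Edge}'$ be ${\rm Edge}$ written with fresh variables $p',q',e'$, and let $b$ be another fresh variable. Form $\xi^\flat(z)$ by restricting all quantifiers to points $\leq z$, replacing the literals $R(x,y)$ by ${\rm Edge}'(x,y)$, and replacing the literals $\neg R(x,y)$ by ${\rm Edge}'(x,y)\to B(z)$. Put
\[{\rm None}_\xi=\forall z\,\big(\xi^\flat(z)\to B(z)\big).\]

\begin{lemma}\label{lemTrakh}
If $\xi$ has no finite model, then ${\rm None}_\xi$ is true in all words. If $\xi$ has a model of size $n_0$, then for every $n\geq n_0$ it fails in some word over $\Up(G_n)$ which is constant from time $n_0^2$ on.
\end{lemma}

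\begin{proof}
If ${\rm None}_\xi$ fails, there are $z\in\N$ and a point $w$ in $\val{\xi^\flat(z)}\setminus\val{B(z)}$. Define $R$ on $\{0,\ldots,z\}$ by letting $R(u,v)$ hold iff $w\in\val{{\rm Edge}'(u,v)}$. Any literal whose translation holds at $w$ is true in this structure. Hence so is $\xi$.

For the second claim, code the given model with $p',q',e'$ as above, using $U_0,\ldots,U_{n_0-1}$ and the first $n_0^2$ times. Let $b$ always have as its value the set of non-root points. Then ${\rm Edge}'(u,v)\to B(z)$ is true iff ${\rm Edge}'(u,v)$ is not. So $\xi^\flat(n_0-1)$ is true, while $B(n_0-1)$ is not.
\end{proof}

\begin{theorem}\label{thmBasis}
For any class $\K$, the following are equivalent:
\begin{enumerate}
\item $\K$ is bounded;
\item $\La(\B)$ is expressively complete over $\K$ for some finite set $\B$ of future connectives;
\item $\La(\B)$ is expressively complete over $\K$ for some finite set $\B$ of arbitrary connectives;
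\item for some $k$, every sentence is equivalent over $\K$ to one with $k$ individual variables;
\item first-order validity over $\K$ is decidable;
\item first-order validity over $\K$ is computably enumerable.
\end{enumerate}
In particular, no finite set of connectives is expressively complete over persistent models.
\end{theorem}

\begin{proof}
Theorem~\ref{thmBounded} gives (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(3) and (5)$\Rightarrow$(6) are trivial.

For (3)$\Rightarrow$(4), suppose that the connectives of $\B$ use only $x_1,\ldots,x_k$, where $k\geq2$. By induction, permuting these names as needed, every formula of $\La(\B)$ has a translation in these variables with any prescribed $x_i$ as its free variable. Evaluation at time $0$ is expressed by $\exists x_1(\forall x_2\,(x_1\leq x_2)\wedge\cdots)$.

For (4)$\Rightarrow$(1), suppose that $\K$ is unbounded. Equivalences over $\K$ hold over every $G_n$. So Lemma~\ref{lemCircuit} gives constant-depth circuits of size $O(n^{2k+1})$ for $m$-clique, for every $m$. This contradicts Rossman's theorem.

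For (1)$\Rightarrow$(5), note that $\K$ has finitely many members up to isomorphism. Lemma~\ref{lemBasic} reduces validity to that of classical first-order logic on $\omega$-words, which is decidable \cite{Buchi}.

For (6)$\Rightarrow$(1), let $\K$ be unbounded. By Lemma~\ref{lemTrakh}, ${\rm None}_\xi$ is valid over $\K$ iff $\xi$ has no finite model. The set of such $\xi$ is not computably enumerable, by Trakhtenbrot's theorem \cite{Libkin}.
\end{proof}

\begin{corollary}\label{corUndec}
Let $\K$ be unbounded and $\B$ a finite set of connectives. It is undecidable whether a given sentence is equivalent over $\K$ to a formula of $\La(\B)$.
\end{corollary}

\begin{proof}
Let $k$ variables suffice to translate $\La(\B)$. Choose $m$ so that $m$-clique has no constant-depth circuits of size $O(n^{2k+1})$, and consider ${\rm None}_\xi\vee{\rm Clique}_m$. If $\xi$ has no finite model, this sentence is equivalent to $\top$. Otherwise, for all large $n$, give $p',q',e',b$ the values from Lemma~\ref{lemTrakh}. The sentence then holds in $\alpha_\Gamma$ iff $\Gamma$ has an $m$-clique. By Lemma~\ref{lemCircuit}, it has no equivalent in $\La(\B)$.
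\end{proof}

If $\K$ is the class of all finite chains, then all the algebras used in this section embed into $[0,1]$. Hence real-valued G\"odel temporal logic \cite{Goedel} has no finite expressively complete set of connectives either.

\section{The first-order fragment of `until' and `release'}\label{secFragment}

The sentences ${\rm Rep}$ and ${\rm Clique}_m$ use implication to compare truth values at different times. We now show that forbidding such comparisons, and letting implications look only at the future, leaves exactly $\La$. The name below is borrowed from first-order temporal logic \cite{HWZ}.

\begin{definition}
A first-order formula is \emph{future-monodic} if every implication occurring in it is a future connective, and so has just one free variable. Here order guards on quantifiers are written without implication; for example, $\forall y{\geq}x\,\varphi$ is $\forall y\,(y<x\vee\varphi)$.
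\end{definition}

We need a negation-free form of the classical theorem on $\omega$-words. The version for finite words is in \cite{KM}. We give a proof by following Rabinovich's argument \cite{Rab} and keeping track of polarities. Until Theorem~\ref{thmFragment}, all reasoning is classical.

Let $\La^+$ be built from variables, $\bot$ and $\top$ using $\wedge,\vee,\X,\U,\R$, and let $\La^-$ be built likewise from negated variables. Up to equivalence, negation exchanges these languages. For $\varepsilon\in\{+,-\}$, an \emph{$\varepsilon$-pattern} is an expression
\[\pi=B_0^*A_1B_1^*\ldots A_nB_n^*\qquad(A_i,B_i\in\La^\varepsilon).\]
It holds on an interval $[x,y)$, where $x\leq y$, if there are marks $x\leq z_1<\dots<z_n<y$ such that $A_i$ holds at $z_i$ and $B_0,\ldots,B_n$ hold throughout the successive gaps. The formulas $A_i,B_i$ are evaluated in the whole word. We omit factors $\bot^*$.

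An \emph{$\varepsilon$-relation} is a finite disjunction of $\varepsilon$-patterns. These are closed under conjunction, by considering all interleavings of the marks. They are closed under concatenation, since $B^*C^*$ is equivalent to $B^*\vee B^*CC^*$.

\begin{lemma}\label{lemNeg}
The negation of an $\varepsilon$-relation is a $(-\varepsilon)$-relation.
\end{lemma}

\begin{proof}
It suffices to negate a pattern $\pi$, which we do by induction on $n$. For $n=0$ the negation is $\top^*(\neg B_0)\top^*$.

Let $n>0$, and let $\pi^\circ$ be $\pi$ with $B_n$ replaced by $\top$. Put
\[F_n=A_n,\qquad F_i=A_i\wedge\X(B_i\U F_{i+1})\ \ (0<i<n),\qquad F_0=B_0\U F_1.\]
Then $\pi^\circ$ holds on $[x,y)$ iff $F_0$ holds at $x$ and there are $x\leq z_1<\dots<z_n<y$ with $F_i$ at $z_i$. For the right-to-left direction, choose each $z_i$ in turn as small as possible. Hence $\neg\pi^\circ$ is the $(-\varepsilon)$-relation
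\[(\neg F_0)\top^*\ \vee\ \bigvee_{k=1}^n(\neg F_1)^*\,\top\,(\neg F_2)^*\,\top\ldots\top\,(\neg F_k)^*.\]

For $z\in[x,y)$, let $\Phi(x,z,y)$ be the disjunction of the following conditions:
\begin{itemize}
\item $B_0^*$ on $[x,z)$, $B_0$ at $z$, and $\pi^\circ$ on $[z+1,y)$;
\item for $0<i<n$: $B_0^*\ldots B_i^*$ on $[x,z)$, $B_i$ at $z$, and $B_i^*\ldots B_n^*$ on $[z+1,y)$;
\item for $0<i\leq n$: $B_0^*\ldots B_{i-1}^*$ on $[x,z)$, $A_i$ at $z$, and $B_i^*\ldots B_n^*$ on $[z+1,y)$.
\end{itemize}
If $\pi$ holds on $[x,y)$ and $B_n$ fails at $z$, then $\Phi$ holds. If $z$ is the last position of $[x,y)$ where $B_n$ fails, then $\Phi$ implies $\pi$. If there is no such position, then $\pi^\circ$ implies $\pi$. Since $\pi$ always implies $\pi^\circ$, we obtain
\[\neg\pi\iff\neg\pi^\circ\ \vee\ \exists z\in[x,y)\,\big(\neg B_n(z)\wedge\neg\Phi(x,z,y)\big).\]
Every pattern in $\Phi$ is $\pi^\circ$ or has fewer than $n$ marks. So $\neg B_n(z)\wedge\neg\Phi$ is a disjunction of conditions, each consisting of $(-\varepsilon)$-relations on $[x,z)$ and $[z+1,y)$ and an $\La^{-\varepsilon}$-formula at $z$. Quantifying $z$ turns each of them into a concatenation.
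\end{proof}

\begin{lemma}\label{lemPositive}
If $\varphi(x_0)$ is implication-free, then $\varphi(0)$ is classically equivalent on $\omega$-words to a formula of $\La^+$.
\end{lemma}

\begin{proof}
Given an ordering $0=x_0\leq x_1\leq\dots\leq x_k$ of some variables, an \emph{$\varepsilon$-form} is a positive Boolean combination of $\varepsilon$-relations on the intervals $[x_i,x_{i+1})$ and $\La^\varepsilon$-formulas at the points $x_i$. We claim that, under each ordering of its free variables, every implication-free formula is equivalent to a $+$-form. The case $k=0$ is the lemma.

Order atoms are expressed by emptiness ($\bot^*$) and non-emptiness ($\top\top^*$) of intervals. Predicates, $\wedge$ and $\vee$ are immediate. By Lemma~\ref{lemNeg}, negation exchanges $+$-forms and $-$-forms. So for both quantifiers it suffices to eliminate $\exists x$ from forms of either polarity.

Split into the cases $x_i\leq x<x_{i+1}$ and $x_k\leq x$, and pass to disjunctive normal form. In the first case, the part mentioning $x$ is a pattern $\pi$ on $[x_i,x)$, a formula $\theta$ at $x$ and a pattern $\pi'$ on $[x,x_{i+1})$. Quantifying $x$ gives the concatenation of $\pi$ with $\pi'\wedge\theta\top^*$. In the second case there are only $\pi$ and $\theta$, and we obtain
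\[B_0\U\big(A_1\wedge\X(B_1\U(\cdots A_n\wedge\X(B_n\U\theta)\cdots))\big)\]
at $x_k$.
\end{proof}

\begin{theorem}\label{thmFragment}
Over persistent models, a sentence is equivalent to an $\La$-formula iff it is equivalent to a future-monodic sentence. It is undecidable whether a given sentence has this property.
\end{theorem}

\begin{proof}
Standard translations of $\La$-formulas are future-monodic. For the converse we show, by induction on the nesting of implications, that each future-monodic future connective $\varphi(x)$ has the same value at all times as some $\La$-formula.

By the induction hypothesis, applied to antecedents and consequents, this holds for the outermost implications in $\varphi$. Replace them by fresh predicates. The resulting formula is implication-free, so at each world it is evaluated classically in the word of that world. Its value at time $i$ depends only on the suffix from $i$. Hence Lemma~\ref{lemPositive} gives an $\La^+$-formula with the same value at all times. Substituting back completes the induction.

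The same argument at time $0$ applies to sentences. Undecidability is an instance of Corollary~\ref{corUndec}.
\end{proof}

\section{Conclusions}\label{secConc}

Over persistent models, the language with $\X$, $\U$ and $\R$ captures the future-monodic fragment of first-order logic. This fragment exhausts first-order logic only over chains of bounded length. Finitely many further connectives close the gap exactly when the propositional base is tabular.

Our proof that temporal definability is undecidable needs arbitrarily large posets, while over chains of bounded length the problem is trivial. This leaves the middle row of the classification.

\begin{question}
Is it decidable whether a sentence is equivalent to an $\La$-formula over the fork, or over any fixed bounded class?
\end{question}

The sets $\B_N$ are large, and we have made no attempt to optimize them.

\begin{question}
How many individual variables are needed to express all sentences over the rooted posets with at most $N$ points?
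\end{question}

Finally, Proposition~\ref{propWords} uses backward confluence, so it does not cover the expanding posets of \cite{BBDF}.

\begin{question}
Is there a natural first-order counterpart of $\La$ over expanding posets?
\end{question}

\end{document}
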